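\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\newcommand\bP{\mathbb{P}}
\newcommand\cF{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The optimal constant in the lower BDG inequality]{The optimal constant in the lower Burkholder-Davis-Gundy inequality for $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<2$ we determine the optimal constant in the Burkholder-Davis-Gundy (BDG) inequality $\|\sqrt{[X]_\infty}\|_p\leq c_p\|X^*_\infty\|_p$ for cadlag martingales with values in the complex plane, or in any Hilbert space of dimension at least two:
$$c_p^2=\max_{R>1}\Big(\frac{R-1}{R+1}+\frac{2(R-1)}{R^p-1}\Big).$$
We obtain it from an explicit pathwise inequality, valid for all cadlag semimartingales. We also prove that, unlike for $p=1$ and $p=2$, the optimal constant for \emph{real} martingales is strictly smaller, though by less than two percent.
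\end{abstract}

\maketitle

\section{Introduction}

The Burkholder-Davis-Gundy (BDG) inequalities state that for $p\geq 1$ there are constants $c,C$ such that every cadlag local martingale $X$ satisfies
\begin{align}\label{BDG}
\big\|\sqrt{[X]_\infty}\big\|_p\leq c\,\|X^*_\infty\|_p\,,\qquad \|X^*_\infty\|_p\leq C\,\big\|\sqrt{[X]_\infty}\big\|_p\,.
\end{align}
We call these the lower and the upper inequality. They also hold if $X$ takes values in a Hilbert space, and by a theorem of Kallenberg and Sztencel \cite{KS91} their optimal constants are the same in all dimensions greater than one.

Finding the optimal constants is an old problem; we refer to \cite{Os12} for its history. Burkholder \cite{Bu88} proved that $C=p$ is optimal for $p\geq2$. For the lower inequality the optimal constant has been known, as far as we are aware, for just two exponents: it is trivially $1$ for $p=2$, and Burkholder \cite{Bu02} showed that it is $\sqrt3$ for $p=1$. In between, the sharp square function inequality of \cite{Bu88} gives the bound $c\leq 1/(p-1)$. For real \emph{continuous} martingales the constants are different; Schachermayer and Stebegg \cite{SS18} characterized the lower one, for $0<p<2$, by means of an integro-differential equation.

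The first goal of this paper is to solve the problem for the lower inequality on the whole interval between the two known exponents. We show that if $1<p<2$, in any Hilbert space of dimension at least two the optimal constant is
\begin{align}\label{cp}
c_p:=\max_{R>1}\ \sqrt{\frac{R-1}{R+1}+\frac{2(R-1)}{R^p-1}}\ .
\end{align}
This number tends to $\sqrt3$ as $p\downarrow1$ and to $1$ as $p\uparrow 2$; for example $c_{3/2}\approx1.207$.

Our proof is pathwise. Beiglb\"ock and Siorpaes \cite{BS15} derived \eqref{BDG} from inequalities for deterministic sequences, and Siorpaes \cite{Si15} extended these to cadlag semimartingales. The constants in these papers are not optimal, and in $\R^n$ those of \cite{Si15} grow with $n$. We prove that every Hilbert space valued cadlag semimartingale satisfies
\begin{align}\label{PBDGintro}
[X]^{p/2}\leq c_p^p\,(X^*)^p-(H\cdot X)\,,\qquad H:=p\,c_p^{p-2}\,m\Big(\frac{[X^*]_-}{(X^*_-)^2}\Big)(X^*_-)^{p-2}X_-\,,
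\end{align}
for an explicit positive function $m$ on $[0,1]$. The idea of multiplying $[X]-|X|^2$ by a weight which decreases when $X^*$ increases is taken from \cite{Bu02}, where the weight is $1/X^*$. The new ingredient is that our weight also depends on $[X^*]$, the \emph{quadratic variation of the running maximum}. This reduces the problem to an inequality for increasing sequences, whose extremals are geometric progressions; the variable $R$ in \eqref{cp} is their ratio. As in \cite{Si15}, the pathwise form lets us go beyond martingales and stopping times at no cost.

The second goal is to understand the role of the dimension. In all the results of Burkholder quoted above, the constant for Hilbert spaces is already optimal for real martingales. Here this is not so: we prove that the optimal constant $c_p(\R)$ for real martingales satisfies
\begin{align}\label{real}
0.98\,c_p<c_p(\R)<c_p\qquad\text{for all } 1<p<2 .
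\end{align}
Thus the reduction to dimension two in \cite{KS91} cannot be pushed further, even at the level of the BDG constants. We do not determine the exact value of $c_p(\R)$, and we do not treat the upper inequality or the case $p>2$.

The paper is organized as follows. In Section \ref{sec-Seq} we fix the notation and prove \eqref{PBDGintro} for sequences. In Section \ref{sec-Semi} we pass to cadlag semimartingales and show that $c_p$ is optimal. In Section \ref{sec-App} we consider processes with a drift and random times, and in Section \ref{sec-Real} we prove \eqref{real}.

\section{The sharp pathwise inequality for sequences}
\label{sec-Seq}

Throughout the paper $p\in(1,2)$ is fixed, $c:=c_p$, and $\bH$ is a separable real Hilbert space with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$. Given $x_0,\ldots,x_N\in\bH$ we set
$$x^*_n:=\max_{k\leq n}|x_k|\,,\qquad [x]_n:=|x_0|^2+\sum_{k=1}^n|x_k-x_{k-1}|^2 .$$
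In particular this defines $[x^*]_n$. Since $x^*$ is increasing and $x^*_k-x^*_{k-1}\leq|x_k-x_{k-1}|$, we have $[x^*]_n\leq (x^*_n)^2$, and $[x]-[x^*]$ is positive and increasing.\footnote{Positive, increasing and decreasing are meant in the weak sense.}

We will use three equivalent parameters $v\in(0,1)$, $\rho\in(0,1)$ and $s>0$, linked by
\begin{align}\label{param}
v=\frac{1-\rho}{1+\rho}=\tanh s\,,\qquad \rho=e^{-2s}.
\end{align}
Define
\begin{align}
\label{defA}
A(v)&:=(1-v)\,\frac{\rho^{p-2}-1}{1-\rho^p}=(1+v)\,\frac{\sinh((2-p)s)}{\sinh (ps)}\,,\\
\label{defmu}
\mu(v)&:=\frac{1-v}{4}\,\frac{(1-\rho^p)(1-\rho^{2-p})}{(1-\rho)^2}=\frac{1-v}{4}\,\frac{\sinh(ps)\sinh((2-p)s)}{\sinh^2 s}\,.
\end{align}
These functions extend continuously to $[0,1]$, with $A(1)=\mu(1)=0$ and
$$A(0)=\frac{2-p}{p}\,,\qquad \mu_0:=\mu(0)=\frac{p(2-p)}4\leq\frac14\,.$$
Using $1-v=2\rho/(1+\rho)$ one checks that
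\begin{align}\label{defb}
1+A(v)=v+2b\,,\qquad\text{where}\quad b:=\frac{\rho^{p-1}(1-\rho)}{1-\rho^p}\in(0,1).
\end{align}
Taking $R=1/\rho$ in \eqref{cp} we see that $c^2=1+\max A$. By Lemma \ref{Amu} below, the maximum is attained at a unique $\bar v\in(0,1)$; we denote by $\bar\rho$ and $\bar b$ the corresponding values of $\rho$ and $b$. Finally we set
$$m(u):=\exp\int_{\bar v}^u\mu(v)\,dv\,,\qquad u\in[0,1].$$

We can now state the main inequality.

\begin{theorem}\label{PathSeq}
Given $x_0,\ldots,x_N\in\bH$, let $h_n:=0$ if $x^*_n=0$ and otherwise
$$h_n:=p\,c^{p-2}\,m\Big(\frac{[x^*]_n}{(x_n^*)^2}\Big)(x_n^*)^{p-2}\,x_n\,.$$
Then
\begin{align}\label{eqPathSeq}
[x]_N^{p/2}\leq c^p\,(x_N^*)^p-\sum_{n=0}^{N-1}\langle h_n,x_{n+1}-x_n\rangle .
\end{align}
\end{theorem}

The proof rests on three lemmas. The first one collects what we need to know about $A$ and $\mu$.

\begin{lemma}\label{Amu}
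The function $A$ has a unique maximum point $\bar v\in(0,1)$, and
\begin{align}\label{Agap}
A(\bar v)-A(v)\geq\frac{2-p}{2p\bar v}\,(v-\bar v)^2\quad\text{on }[0,1]\,,\qquad \frac2p\leq c^2\leq\frac{4-p}p\,.
\end{align}
The function $\mu$ is decreasing, and $0\leq\mu(v)\leq\mu_0/(1+v)$.
\end{lemma}

\begin{proof}
Set $q:=p-1\in(0,1)$ and
$$w(v):=\frac{\sinh((1-q)s)}{\sinh((1+q)s)}=\frac{v-\tanh (qs)}{v+\tanh (qs)}\,,\qquad S(v):=1-\frac{qv}{\tanh (qs)}\,,$$
so that $A=(1+v)w$ and $w=1-2q/(p-S)$. Since $s=\operatorname{artanh}v$ maps the unit disc onto the strip $|\operatorname{Im}s|<\pi/4$, both $w$ and $S$ are even analytic functions on the disc. Moreover $S(0)=0$, and differentiating gives
$$vS'+S=v^2(vS'-S)+S^2+(1-q^2)v^2 .$$
Thus the coefficients of $S=\sum_{n\geq1}S_nv^{2n}$ satisfy
$$3S_1=1-q^2,\qquad (2n+1)S_n=(2n-3)S_{n-1}+\sum_{i=1}^{n-1}S_iS_{n-i}\quad(n\geq2),$$
and so they are positive.\footnote{This can also be read off the classical continued fraction for $\tanh(q\operatorname{artanh}v)$.} It follows that $w=A(0)-\sum_{n\geq1}w_nv^{2n}$ with $w_n\geq0$. Hence $A(0)\leq\max A\leq2A(0)$, which gives the bounds on $c^2$. It also follows that $A'$ is concave on $[0,1)$ and that $A'(0)=A(0)>0$.

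As $A(1)=0$, any maximum point $\bar v$ lies in $(0,1)$, and $A'(\bar v)=0$. By concavity $A'(v)\geq A(0)(1-v/\bar v)$ for $v\leq\bar v$, and the opposite inequality holds for $v\geq\bar v$. Integrating gives the first inequality in \eqref{Agap}, and with it the uniqueness of $\bar v$.

From \eqref{defmu} we get
$$\frac{d}{ds}\log\mu=-1-\tanh s+p\coth(ps)+(2-p)\coth((2-p)s)-2\coth s .$$
Since $\lambda\mapsto\lambda\coth(\lambda s)$ is convex,
$$p\coth(ps)+(2-p)\coth((2-p)s)\leq\frac1s+2\coth(2s)=\frac1s+\coth s+\tanh s .$$
As $1/s\leq\coth s$, we obtain $\frac d{ds}\log\mu\leq-1$. So $\mu$ is decreasing and
$$\mu(v)\leq\mu_0e^{-s}=\mu_0\frac{\sqrt{1-v^2}}{1+v}\leq\frac{\mu_0}{1+v}\,.\qedhere$$
\end{proof}

In particular $m$ is increasing, and
\begin{align}\label{mbound}
|\log m(u)|\leq\mu_0\Big|\log\frac{1+u}{1+\bar v}\Big|\leq\mu_0\log2\,,\qquad\text{so}\quad m(u)\geq2^{-1/4}>\frac45\,.
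\end{align}
We now introduce the constants
$$K_1:=\frac{p(4-p)(2-p)}{24\,\bar v}\,,\qquad K_2:=\frac{(2+p)(2-p)}{20\,\bar v}\,.$$
The inequality $K_1<K_2$ is equivalent to $5p^2-14p+12>0$, which holds for all $p$. We set $K:=(K_1+K_2)/2$ and $\kappa:=(K_2-K_1)/2>0$. The next lemma bounds the cost of replacing a concave power by a line of slope $m(u)$.

\begin{lemma}\label{Young}
For all $u\in[0,1]$ and $\theta\geq0$
\begin{align}\label{eqYoung}
\frac{2c^2}p\,(\theta^{p/2}-1)\leq c^2m(u)(\theta-1)+K_1(u-\bar v)^2 .
\end{align}
\end{lemma}

\begin{proof}
Let $l:=\log m(u)$ and $r:=p/(2-p)>1$. Then
$$\sup_{\theta\geq0}\Big(\frac2p(\theta^{p/2}-1)-e^l(\theta-1)\Big)=\frac{e^{-rl}-1}r+e^l-1=:F(l),$$
and $F(0)=F'(0)=0$. By \eqref{mbound} we have $r|l|\leq\frac{p^2}4\log2\leq\log2$. Thus for $\lambda\in[0,1]$
$$F''(\lambda l)\leq(r+1)e^{\lambda r|l|}\leq(r+1)(1+\lambda),$$
and so
$$F(l)=l^2\int_0^1(1-\lambda)F''(\lambda l)\,d\lambda\leq\frac23(r+1)\,l^2=\frac{4\,l^2}{3(2-p)}\,.$$
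Now \eqref{mbound} and the inequality $\log^2y\leq(y-1)^2/y$ give
$$l^2\leq\frac{\mu_0^2\,(u-\bar v)^2}{(1+u)(1+\bar v)}\leq\frac{\mu_0^2}{2\bar v}\,(u-\bar v)^2 .$$
Since $c^2\leq(4-p)/p$, we conclude that $c^2F(l)\leq K_1(u-\bar v)^2$.
\end{proof}

When the running maximum is multiplied by $1/\rho$, the ratio $u=[x^*]/(x^*)^2$ becomes
\begin{align}\label{uprime}
u':=\rho^2u+(1-\rho)^2=\rho^2u+(1-\rho^2)v\,,
\end{align}
with $v$ as in \eqref{param}. So $u$ moves towards $v$, which is its value along an infinite geometric progression of ratio $1/\rho$. The following lemma is the core of the proof. The function $\mu$ has been chosen so that, for each $\rho$, the worst case in its Step 1 is the fixed point $u=v$.\footnote{The argument is analogous to the one showing that, for a monotone twist map, minimizing periodic orbits of rotation number zero are fixed points.}

\begin{lemma}\label{Main}
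Let $g(u):=m(u)(u-c^2)+K(u-\bar v)^2$. For all $u,\rho\in[0,1]$, with $v$ and $u'$ given by \eqref{param} and \eqref{uprime},
\begin{align}\label{eqMain}
\rho^pg(u)-2m(u)\rho^{p-1}(1-\rho)-g(u')\geq\kappa\,(1-\rho^2)(v-\bar v)^2 .
\end{align}
\end{lemma}

\begin{proof}
By continuity we can assume $0<\rho<1$. Set $\alpha:=A(v)>0$ and
$$y:=1-u'=\rho^2(1-u)+2\rho(1-\rho)>0 .$$
Since $c^2=1+\alpha+(A(\bar v)-\alpha)$, the left hand side of \eqref{eqMain} equals $T_1+T_2+T_3$, where
\begin{align*}
T_1&:=m(u')(\alpha+y)-\rho^{p-2}m(u)(\rho^2\alpha+y),\\
T_2&:=\big(A(\bar v)-A(v)\big)\big(m(u')-\rho^pm(u)\big),\\
T_3&:=K\big(\rho^p(u-\bar v)^2-(u'-\bar v)^2\big).
\end{align*}

\textbf{Step 1: $T_1\geq0$.}
Keep $\rho$ fixed and consider
$$\Psi(u):=\log\frac{m(u')(\alpha+y)}{\rho^{p-2}\,m(u)(\rho^2\alpha+y)}\,.$$
If $u=v$ then $u'=v$ and $y=1-v$, and \eqref{defA} gives
\begin{align}\label{atv}
\alpha+1-v=\rho^{p-2}(1-v)\frac{1-\rho^2}{1-\rho^p}\,,\qquad\rho^2\alpha+1-v=(1-v)\frac{1-\rho^2}{1-\rho^p}\,.
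\end{align}
Thus $\Psi(v)=0$. Differentiating we find
$$\frac{d\Psi}{du}=\rho^2\mu(u')+(1-\rho^2)\nu(y)-\mu(u)\,,\qquad\nu(y):=\frac{\rho^2\alpha}{(\alpha+y)(\rho^2\alpha+y)}\,.$$
The function $\nu$ is decreasing. Using \eqref{atv} and $\rho/(1+\rho)=(1-v)/2$ we get
$$\nu(1-v)=\frac{\rho^2(1-\rho^{2-p})(1-\rho^p)}{(1-v)(1-\rho^2)^2}=\mu(v).$$
If $u\geq v$ then $v\leq u'\leq u$. Since $\mu$ is decreasing, $\mu(u')\geq\mu(u)$ and $\nu(y)\geq\mu(v)\geq\mu(u)$, so $d\Psi/du\geq0$. If $u\leq v$ all these inequalities are reversed. Therefore $\Psi\geq\Psi(v)=0$.

\textbf{Step 2: $T_2\geq K_2(1-\rho^2)(v-\bar v)^2$.}
For $t\in(0,1]$ we have $\mu(t)\leq\mu_0/(1+t)\leq\mu_0/(2t)$, and so $m(u')\geq m(\rho^2u)\geq\rho^{\mu_0}m(u)$. We use \eqref{mbound} and the inequality $1-t^\lambda\geq\lambda(1-t)$, valid for $t,\lambda\in(0,1]$, to get
$$m(u')-\rho^pm(u)\geq m(u')(1-\rho^{p-\mu_0})\geq\frac45\cdot\frac{p-\mu_0}2\,(1-\rho^2)=\frac{p(2+p)}{10}\,(1-\rho^2).$$
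It remains to multiply this by the first inequality in \eqref{Agap}.

\textbf{Step 3: $T_3\geq-K(1-\rho^2)(v-\bar v)^2$.}
By \eqref{uprime} and convexity,
$$(u'-\bar v)^2\leq\rho^2(u-\bar v)^2+(1-\rho^2)(v-\bar v)^2 ,$$
and the claim follows from $\rho^2\leq\rho^p$.

Since $K_2-K=\kappa$, adding the three estimates gives \eqref{eqMain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PathSeq}]
Discarding the initial zeros of the sequence, we can assume $x_0\neq0$. Define
\begin{gather*}
z_n:=x_n^*\,,\qquad u_n:=\frac{[x^*]_n}{z_n^2}\,,\qquad e_n:=[x]_n-[x^*]_n\,,\qquad Y_n:=[x]_n-|x_n|^2,\\
G_n:=m(u_n)z_n^{p-2},\qquad U_n:=G_n\big(Y_n-(c^2-1)z_n^2\big)+K(u_n-\bar v)^2z_n^p\,,
\end{gather*}
and the defects
$$\Delta_n:=U_{n-1}+G_{n-1}(Y_n-Y_{n-1})-U_n\,,\qquad\Delta_{\rm end}:=U_N-\frac{2c^{2-p}}p\big([x]_N^{p/2}-c^pz_N^p\big).$$
Since $Y_n-Y_{n-1}=-2\langle x_{n-1},x_n-x_{n-1}\rangle$, telescoping gives
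\begin{align}\label{identity}
\frac{2c^{2-p}}p\Big(c^pz_N^p-[x]_N^{p/2}-\sum_{n=0}^{N-1}\langle h_n,x_{n+1}-x_n\rangle\Big)=-U_0+\sum_{n=1}^N\Delta_n+\Delta_{\rm end}\,.
\end{align}
We show that all the terms on the right are positive. First, $U_0=z_0^p\,g(1)$, and $g(1)\leq0$ by \eqref{eqMain} with $\rho=0$.

If $z_n=z_{n-1}$ then $u_n=u_{n-1}$ and $\Delta_n=0$. Otherwise $|x_n|=z_n$. Set $\rho:=z_{n-1}/z_n$ and $u:=u_{n-1}$, so that $u_n=u'$ and
$$Y_n=e_n+(u'-1)z_n^2=e_n+\big(\rho^2(u-1)-2\rho(1-\rho)\big)z_n^2 .$$
Substituting we find
$$\Delta_n=z_n^p\big(\rho^pg(u)-2m(u)\rho^{p-1}(1-\rho)-g(u')\big)+(G_{n-1}-G_n)\,e_n .$$
From $u'-u\leq(1-\rho)^2\leq\log(1/\rho)$ and $0\leq \mu\leq\mu_0\leq1-p/2$ we get $m(u')\leq\rho^{p/2-1}m(u)$, that is $G_{n-1}\geq\rho^{p/2-1}G_n$. Thus Lemma \ref{Main} gives
\begin{align}\label{defect}
\Delta_n\geq\kappa\,(1-\rho^2)(v-\bar v)^2z_n^p+\tfrac45\big(\rho^{p/2-1}-1\big)z_n^{p-2}e_n\geq0 .
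\end{align}

Finally, let $\Gamma(u,\theta)\geq0$ be the difference between the two sides of \eqref{eqYoung}. Then
\begin{align}\label{defectend}
\frac{\Delta_{\rm end}}{z_N^p}=m(u_N)\Big(1-\frac{|x_N|^2}{z_N^2}\Big)+\kappa(u_N-\bar v)^2+\Gamma\Big(u_N,\frac{[x]_N}{c^2z_N^2}\Big)\geq0 ,
\end{align}
which concludes the proof.
\end{proof}

\section{The sharp pathwise inequality for cadlag semimartingales}
\label{sec-Semi}

We now work on a filtered probability space satisfying the usual conditions. Let $X$ be an $\bH$-valued cadlag semimartingale, that is, the sum of a local martingale and of an adapted process of finite variation; see \cite{Me82} for stochastic integration in this setting. We write $X^*_t:=\sup_{r\leq t}|X_r|$ and $(H\cdot X)_t:=\int_{(0,t]}\langle H_r,dX_r\rangle$. We denote by $[X]$ the scalar quadratic variation, with $[X]_0=|X_0|^2$. Since $X^*$ is increasing,
$$[X^*]_t=|X_0|^2+\sum_{0<r\leq t}(X^*_r-X^*_{r-})^2 .$$

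\begin{theorem}\label{PathSemi}
Let $X$ be an $\bH$-valued cadlag semimartingale. For $t>0$ let $H_t:=0$ if $X^*_{t-}=0$ and otherwise
$$H_t:=p\,c^{p-2}\,m\Big(\frac{[X^*]_{t-}}{(X^*_{t-})^2}\Big)(X^*_{t-})^{p-2}X_{t-}\,.$$
Then $H$ is adapted and caglad, and a.s.
\begin{align}\label{eqPathSemi}
[X]_t^{p/2}\leq c^p\,(X_t^*)^p-(H\cdot X)_t\qquad\text{for all }t\geq0 .
\end{align}
\end{theorem}

Because $H$ is caglad, for $\bH=\R^n$ the integral can be computed one path at a time as a limit of Riemann sums \cite{Ka95}. Taking expectations we obtain the main result of the paper.

\begin{corollary}\label{Sharp}
Let $1<p<2$. Every $\bH$-valued cadlag local martingale $X$ satisfies
\begin{align}\label{eqSharp}
\big\|\sqrt{[X]_\infty}\big\|_p\leq c_p\,\|X^*_\infty\|_p\,.
\end{align}
If $\dim\bH\geq2$ the constant $c_p$ is optimal, even among discrete time martingales on finite probability spaces.
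\end{corollary}

\begin{proof}[Proof of Corollary \ref{Sharp}]
The process $H\cdot X$ is a local martingale. Evaluate \eqref{eqPathSemi} along a localizing sequence of bounded stopping times and take expectations; monotone convergence then gives \eqref{eqSharp}.

To prove optimality we construct a martingale in $\mathbb C=\R^2$. Write $\rho:=\bar\rho$ and $b:=\bar b$, fix $n\geq1$ and start at $X_0=1$. If the martingale has reached $\rho^{-k}$ with $k<n$, it moves to $\rho^{-k-1}$ with probability $\rho^p$, and otherwise it drops to $(1-b)\rho^{-k}$. By the definition of $b$ this step has mean zero. After a drop it makes a last step
$$\pm\, i\,\rho^{-k}\sqrt{1-(1-b)^2}\,,$$
with a symmetric sign, and stops. It also stops upon reaching $\rho^{-n}$.

On arrival at $\rho^{-k}$ the ratio $[X]/(X^*)^2$ is at least $\bar v$, by \eqref{uprime} and induction. So if the drop occurs from $\rho^{-k}$, then $X^*_\infty=\rho^{-k}$ and by \eqref{defb}
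$$\frac{[X]_\infty}{(X^*_\infty)^2}\geq\bar v+b^2+1-(1-b)^2=\bar v+2b=c^2 .$$
This event has probability $\rho^{pk}(1-\rho^p)$, so it contributes $1-\rho^p$ to $\E(X^*_\infty)^p$. The event that there is no drop contributes $1$. Hence
$$\frac{\E[X]_\infty^{p/2}}{\E(X_\infty^*)^p}\geq c^p\,\frac{n(1-\rho^p)}{n(1-\rho^p)+1}\,,$$
which tends to $c^p$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PathSemi}]
We have $|H|\leq C(X_-^*)^{p-1}$ for a constant $C$. This bound makes $H$ caglad also at the time when $X^*$ leaves zero, and elsewhere the property is clear.

Fix $t>0$, set $t_k:=kt/2^n$, and apply Theorem \ref{PathSeq} to $x_k:=X_{t_k}$, $0\leq k\leq2^n$. The sum in \eqref{eqPathSeq} equals $(H^n\cdot X)_t$, where $H^n:=\sum_kh_k1_{(t_k,t_{k+1}]}$. As $n\to\infty$, $[x]_{2^n}\to[X]_t$ in probability. Since $X$ is cadlag, $\varepsilon_n:=\max_k|x_k^*-X^*_{t_k}|\to0$. Both $x^*$ and $X^*$ are increasing, so for all $k$
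$$\Big|[x^*]_k-|X_0|^2-\sum_{i=1}^k(X^*_{t_i}-X^*_{t_{i-1}})^2\Big|\leq4\varepsilon_nX_t^* .$$
Given $r\in(0,t]$, let $k=k(n)$ satisfy $t_k<r\leq t_{k+1}$. It follows that $x_k\to X_{r-}$, $x_k^*\to X^*_{r-}$ and $[x^*]_k\to[X^*]_{r-}$. Thus $H^n\to H$ pointwise on $(0,t]$, and $|H^n|\leq C(X_-^*)^{p-1}$. By dominated convergence for stochastic integrals, $(H^n\cdot X)_t\to(H\cdot X)_t$ in probability. This proves \eqref{eqPathSemi} for each fixed $t$, and right continuity gives it for all $t$ at once.
\end{proof}

\section{Outward drifts and random times}
\label{sec-App}

In \cite{Si15} the pathwise inequalities are used to treat Bessel processes and pseudo stopping times. The latter are the random times $\tau$ such that $\E M_\tau=\E M_0$ for every real martingale $M$ with $\E M^*_\infty<\infty$, see \cite{NY05}; they include all stopping times. Since our integrand is a positive multiple of $X_-$, the same reasoning applies with no loss in the constant.

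\begin{corollary}
Let $X=M+B$, where $M$ is an $\bH$-valued cadlag local martingale, $B$ is cadlag, adapted and of finite variation, and $X_-\cdot B$ is increasing. Then for every pseudo stopping time $\tau$
$$\big\|\sqrt{[X]_\tau}\big\|_p\leq c_p\,\|X^*_\tau\|_p\,.$$
In particular this holds for positive submartingales, and so for the Bessel processes of dimension at least one.
\end{corollary}

\begin{proof}
We have $H\cdot B\geq0$, so \eqref{eqPathSemi} holds with $H\cdot M$ in place of $H\cdot X$. Choose bounded stopping times $\tau_n\uparrow\infty$ with $\E(H\cdot M)^*_{\tau_n}<\infty$. Then $\E(H\cdot M)_{\tau\wedge\tau_n}=0$, and we conclude by monotone convergence. The last statement follows from the Doob-Meyer decomposition.
\end{proof}

\section{Dimension one}
\label{sec-Real}

The extremal martingales of Section \ref{sec-Semi} use the second dimension only once, to return to the circle of radius $X^*$ with a step of deterministic length. On the line this can be done only from the origin, whereas the optimal drop lands at $(1-\bar b)X^*\neq0$. We now show that this obstruction cannot be circumvented. Let $c_p(\R)$ be the optimal constant in \eqref{eqSharp} for $\bH=\R$.

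\begin{theorem}\label{Real}
For every $1<p<2$ we have $0.98\,c_p<c_p(\R)<c_p$.
\end{theorem}

\begin{proof}[Proof of the lower bound]
We change the martingale in the proof of Corollary \ref{Sharp} after its drop, measuring lengths in units of $\rho^{-k}$. Take a partition $b=a_0<\ldots<a_l=1$. From $1-a_i$ the martingale moves to $1-a_{i+1}$ with probability $a_i/a_{i+1}$, and otherwise it jumps to $1$ and stops. From $0$ it jumps to $\pm1$ and stops.

As the mesh tends to zero, the quadratic variation of this part converges in law to $V^2$, where $b\leq V\leq1$ and $\bP(V>a)=b/a$ for $b\leq a<1$. As before, we get $c_p(\R)^p\geq\E T^{p/2}$ with $T:=\bar v+b^2+V^2$. One computes
$$\E T=\bar v+2b=c^2,\qquad\operatorname{Var}T=\tfrac43\,b(1-b)^3\leq\tfrac9{64}\,.$$
H\"older's inequality gives $\E T^{p/2}\geq(\E T)^{2-p/2}(\E T^2)^{p/2-1}$. Since $c^2\geq2/p$,
$$\frac{c_p(\R)}c\geq\Big(1+\frac{\operatorname{Var}T}{c^4}\Big)^{-\frac{2-p}{2p}}\geq1-\frac{9p(2-p)}{512}>0.98 .\qedhere$$
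\end{proof}

\begin{proof}[Proof of the upper bound]
By discretization and Fatou's lemma it is enough to consider a real martingale $(x_n)_{n\leq N}$ with $\E(x_N^*)^p<\infty$. We keep the notation of the proof of Theorem \ref{PathSeq}. The letter $C$ denotes constants which depend only on $p$ and may change from line to line.

Set $R:=1/\bar\rho$, fix $L$ with $1<L<\min(2,R)$, and define
$$\sigma_0:=\min\{n:x_n\neq0\}\,,\qquad\sigma_{j+1}:=\min\{n:z_n\geq Lz_{\sigma_j}\}\,,$$
where $\min\emptyset=\infty$. If $\sigma_j\leq N$, the $j$-th \emph{block} consists of the steps $n$ with $\sigma_j<n\leq\sigma_{j+1}\wedge N$; we call it \emph{final} if $\sigma_{j+1}=\infty$. Let $D_j$ be the sum of the $\Delta_n$ over the block, plus $\Delta_{\rm end}$ if the block is final. Set $D_j:=0$ if $\sigma_j=\infty$ or $j=-1$. We will prove that
\begin{align}\label{blockgoal}
\E\big[z_{\sigma_j}^p1_{\{\sigma_j\leq N\}}\big]\leq C\,\E[D_{j-1}+D_j].
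\end{align}
This is enough. Indeed $z_N\leq Lz_{\sigma_j}$ if the $j$-th block is final, so summing over $j$ and taking expectations in \eqref{identity} gives $\E z_N^p\leq C\,\E\big[c^pz_N^p-[x]_N^{p/2}\big]$, that is $c_p(\R)^p\leq c^p-1/C$.

In Steps 1 and 2 we look at a single block. We divide the whole path by $x_{\sigma_j}$ and shift time so that $\sigma_j=0$; thus $x_0=z_0=1$, and $[x]$, $u$, $e$, $Y$ keep the contributions of the earlier steps. We write $\zeta$ for the last time of the block and $D$ for its rescaled defect.

\textbf{Step 1: blocks with a small defect.}
Apart from the last step of a block which is not final, every step has $z_{n-1}/z_n>1/L>\bar\rho$. For these steps \eqref{defect} gives $z_n-z_{n-1}\leq C\Delta_n$. If $z_\zeta\geq4R$, the last step has $z_{\zeta-1}/z_\zeta\leq\bar\rho/2$, and \eqref{defect} gives $z_\zeta^p\leq C\Delta_\zeta$. So in all cases
\begin{align}\label{zD}
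z_\zeta^p\leq C(1+D).
\end{align}
Let $o(1)$ denote quantities which tend to zero with $D$, uniformly over all paths.

If the block is not final then $z_{\zeta-1}=1+o(1)$ and $z_\zeta\geq L$. Applying \eqref{defect} to the last step gives $z_\zeta=R+o(1)$ and $e_\zeta=o(1)$. In particular $|x_\zeta-x_{\zeta-1}|=R-1+o(1)$, and so, with matching signs,
\begin{align}\label{nonfinal}
z_{\zeta-1}=1+o(1),\quad e_\zeta=o(1),\quad x_{\zeta-1}=\pm1+o(1),\quad x_\zeta=\pm R+o(1).
\end{align}
If the block is final then $z_\zeta=1+o(1)$, and each term in \eqref{defectend} is $o(1)$. Hence $|x_\zeta|=1+o(1)$, $u_\zeta=\bar v+o(1)$ and, by strict concavity of $\theta^{p/2}$, $[x]_\zeta=c^2+o(1)$. By \eqref{defb},
\begin{align}\label{final}
z_\zeta=1+o(1),\qquad|x_\zeta|=1+o(1),\qquad e_\zeta=2\bar b+o(1).
\end{align}

\textbf{Step 2: there is $\eta>0$ such that $\E[D|\cF_0]\geq\eta$ whenever $e_0\leq\eta$.}
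We construct a martingale transform which is strictly positive in both situations \eqref{nonfinal} and \eqref{final}. From now on $o(1)$ refers to $D+e_0\to0$. At all times $n$ with $z_n=1+o(1)$ we have
\begin{align}\label{Ye}
[x]_n-[x]_0=e_n+o(1),\qquad Y_n-Y_0=e_n+1-x_n^2+o(1).
\end{align}

Let $f(x):=\lambda x^4(1-x^2)^2$. If $\lambda>0$ is small enough, then
$$f(y)\geq f(x)+f'(x)(y-x)-4x^2(y-x)^2\qquad\text{for }x,y\in[-2,2].$$
Indeed, for $|y-x|\leq|x|$ this follows from $|f''(\xi)|\leq C\lambda\xi^2$. For $|y-x|>|x|$ it follows from $f(y)\geq0$, $f(x)\leq C\lambda x^4$ and $|f'(x)|\leq C\lambda|x|^3$. Fix such a $\lambda$ and set
$$d_n:=x_{n+1}-x_n\,,\qquad Z_n:=Y_n-Y_0-2\bar b\,,\qquad\Theta_n:=Z_n^2+f(x_n)\geq0 .$$
Since $x$ is real, $(Z_{n+1}-Z_n)^2=4x_n^2d_n^2$. So as long as $z_{n+1}\leq2$
\begin{align}\label{Theta}
\Theta_n-\Theta_{n+1}\leq\big(4Z_nx_n-f'(x_n)\big)d_n .
\end{align}
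Because $0<1-\bar b<1$,
$$\theta_0:=\min_{y\in\R}\big(4(1-\bar b-y)^2+f(y)\big)>0 .$$

Let $\gamma\in(0,1)$ be a small number, to be fixed below, and let $\beta$ be the first time at which $e_n>\gamma^2$. The function $\chi(x):=((|x|-1+\gamma)^+)^2/(2\gamma)$ satisfies $\chi(1)=\gamma/2$ and $\chi'(\pm1)=\pm1$, and $\chi'$ is Lipschitz with constant $1/\gamma$. Hence
\begin{align}\label{chi}
\sum_{0\leq k<n}\chi'(x_k)d_k\geq-\frac\gamma2-\frac{[x]_n-[x]_0}{2\gamma}\,.
\end{align}
With $\zeta':=\zeta\wedge\min\{n\geq 0:e_n>3\}$, define
\begin{gather*}
I_1:=Y_{\zeta'}-Y_0\,,\qquad I_2:=\sum_{0\leq n<\beta\wedge\zeta'}\chi'(x_n)d_n\,,\qquad I_3:=\sum_{\beta\leq n<\zeta'}\big(4Z_nx_n-f'(x_n)\big)d_n\,,\\
I:=\frac14I_1+I_2+\frac4{\theta_0}I_3\,.
\end{gather*}
Suppose that $D+e_0$ is small. Then $\zeta'=\zeta$ by \eqref{nonfinal} and \eqref{final}, and we distinguish two cases.

\emph{The block is not final.} Then $\beta>\zeta$ and $I_3=0$. By \eqref{nonfinal}, \eqref{Ye} and \eqref{chi}, we have $I_1=-2(R-1)+o(1)$ and $I_2\geq R-1-\gamma+o(1)$. Thus $I\geq(R-1)/2-\gamma+o(1)$.

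\emph{The block is final.} If $\gamma^2<2\bar b$ then $1\leq\beta\leq\zeta$. By \eqref{final} and \eqref{Ye}, $I_1=2\bar b+o(1)$ and $\Theta_\zeta=o(1)$, so \eqref{Theta} gives $I_3\geq\Theta_\beta+o(1)$. By \eqref{chi},
$$I_2\geq-\gamma+\chi'(x_{\beta-1})d_{\beta-1}+o(1).$$
If $|x_{\beta-1}|\leq1-\gamma$ the term $\chi'(x_{\beta-1})d_{\beta-1}$ vanishes. Otherwise it is at least $-2+o(1)$. In this case \eqref{Ye} gives $Y_{\beta-1}-Y_0=O(\gamma)+o(1)$, and with $y:=x_\beta\operatorname{sgn}x_{\beta-1}$ we get
$$Z_\beta=2(1-\bar b-y)+O(\gamma)+o(1).$$
As $f$ is even, for small $\gamma$ this implies $\Theta_\beta\geq\theta_0/2+o(1)$, so $4I_3/\theta_0\geq2+o(1)$. Either way $I\geq\bar b/2-\gamma+o(1)$.

We can therefore fix $\gamma$, and then $\delta\in(0,\gamma^2)$, so that $I\geq\delta$ whenever $D\leq\delta$ and $e_0\leq\delta$.

Now let $e_0\leq\delta$ and let $D$ be arbitrary. For $n<\zeta'$ we have $|x_n|\leq2$ and $[x]_n-[x]_0\leq4$. So the integrands in $I$ are bounded, and by \eqref{Theta} and \eqref{chi} the gain accumulated before the last step is at least $-C$. The last step loses at most $Cz_\zeta$. Thus \eqref{zD} gives $I\geq-C(1+D)$. Together with the previous paragraph this shows that $I\geq\delta-CD$ on every path with $e_0\leq\delta$. Since $\E[I|\cF_0]=0$, Step 2 follows.

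\textbf{Step 3: proof of \eqref{blockgoal}.}
We return to the original scale. On $\{\sigma_j\leq N,\ e_{\sigma_j}\leq\eta z_{\sigma_j}^2\}$, Step 2 gives $\eta z_{\sigma_j}^p\leq\E[D_j|\cF_{\sigma_j}]$. On $\{\sigma_j\leq N,\ e_{\sigma_j}>\eta z_{\sigma_j}^2\}$ we have $j\geq1$, because $e_{\sigma_0}=0$. The preceding block is not final, and after rescaling it has $e_\zeta>\eta$. By \eqref{nonfinal} its rescaled defect is bounded away from zero, and so \eqref{zD} gives $z_{\sigma_j}^p\leq CD_{j-1}$. Taking expectations and adding the two bounds gives \eqref{blockgoal}.
\end{proof}

The construction used for the lower bound works for every $\rho\in(0,1)$, and shows that $c_p(\R)^p\geq\sup_\rho\E(v+b^2+V^2)^{p/2}$. We do not know whether equality holds.

\end{document}
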